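\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[marginratio={1:1,2:3}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\Fr}{\sigma}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\Gen}{\operatorname{\mathsf{Gen}}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\mn}{\mathrm{min}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A direct construction of minimal $\gamma$--sheaves}
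\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Blickle's theorem that a coherent $\gamma$--sheaf on a
regular $F$--finite scheme has a smallest $\gamma$--subsheaf with nilpotent
quotient, and hence that finitely generated unit $\CO_X[\Fr]$--modules have
minimal roots. The proof works directly with the intersection of all such
subsheaves. It has no local case and does not pass through Cartier modules. The
same argument shortens the proof of Gabber's stabilization lemma.
\end{abstract}
\maketitle

\section{Introduction}

Lyubeznik \cite{Lyu97} studies local cohomology modules over a regular ring of
characteristic $p$ by writing them as limits of systems
$M\to\Fr^*M\to\Fr^{2*}M\to\cdots$, where $\Fr$ is the Frobenius and $M$ is
finitely generated. The system is determined by its first map $\gamma$, and the
pair $(M,\gamma)$ is called a coherent $\gamma$--sheaf. The limit does not see
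nilpotent subsheaves or nilpotent quotients of $M$, so one looks for a
\emph{minimal} presentation, which has neither. Nilpotent subsheaves are removed
by the ascending chain condition. The difficulty is to show that the
$\gamma$--subsheaves $N\subseteq M$ with $M/N$ nilpotent have a smallest member.
Minimal presentations were found over complete local rings in
\cite[Theorem~3.5]{Lyu97}, over $F$--finite local rings in
\cite[Theorem~2.10]{Bli04}, and on all regular $F$--finite schemes by Blickle
\cite[Theorems~2.21 and~2.22]{Bli08}. This note gives a simpler proof of the
last result (Theorems~\ref{t.main} and~\ref{t.functor}).

The original proof treats local rings by completion, the Artin--Rees lemma and
Chevalley's theorem, and then globalizes by Frobenius descent. The simplest proof
I know of in the literature is that of Blickle and B\"ockle
\cite[Section~5.2.1]{BB11}. They twist by a dualizing sheaf compatible with
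Frobenius (see \cite{BBST26} for its existence in general) to turn a
$\gamma$--sheaf into a Cartier module $(M,C)$. Then they apply Gabber's lemma
\cite[Lemma~13.1]{Gab04} that the images $C^e(M)$ stabilize. As presented in
\cite[Proposition~2.14]{BB11}, the proof of that lemma has four steps.
\begin{enumerate}
\item The operator $C$ localizes, and its images commute with localization.
\item The supports of $C^e(M)/C^{e+1}(M)$ decrease, so they become constant.
\item Over the local ring at a generic point of this support, a squaring trick
shows that one power of the maximal ideal multiplies $M$ into all the images.
\item What remains of the chain lies in a module of finite length.
\end{enumerate}
The version for Cartier algebras in \cite[Proposition~2.13]{Bli13} makes the twist
avoidable, but its proof has the same four steps.

The point of this note is that the squaring trick needs no preparation. Let $K$ be
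the intersection of all the subsheaves $N$ above. For any one of them, let $N/N'$
be its largest quotient with zero structural map, and let $I=\Ann(N/N')$. Then
\[
    I^2N\subseteq K
\]
holds on the whole scheme. So the passage from $N$ to $N'$ makes $N/K$ strictly
smaller at every point of its support, and choosing $N/K$ as small as possible
forces $N=K$. The twist, steps (a) and (b), and the reduction to a local ring all
drop out. No chain of images is formed, and stalks are taken only to compare two
lengths. The intersection $K$, which is avoided in \cite[end of
Section~2.2]{Bli08} because its behavior under localization is unclear, can thus
be used directly.

The ingredients that remain are not mine. The squaring trick goes back to
Hartshorne and Speiser \cite[Lemma~1.10]{HS77}, see also \cite{Sha07}, and I take
its combination with a length count at a generic point from Gabber. The subsheaf
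$N'$ is the one called $\Fr_\gamma^{-1}N$ in \cite{Bli08}, a module version of the
ideal $\mathfrak b^{[1/q]}$ of \cite{BMS08}. My contribution is the shorter
argument obtained by applying the trick globally and measuring $N/K$ in place of
successive quotients.

The existence proof consists of Lemmas~\ref{l.prime} and~\ref{l.square} and
Theorem~\ref{t.main}. The rest of Section~\ref{s.minimal} derives functoriality
and minimal roots in the usual formal way. In Section~\ref{s.final} we compute an
example, prove Gabber's lemma itself without steps (a) and (b), and weaken the
hypothesis of $F$--finiteness.

\subsection*{Notation}
Let $q$ be a power of a prime $p$, let $X$ be a noetherian regular scheme over
$\mathbb F_q$, and let $\Fr\colon X\to X$ be the $q$th power Frobenius. We assume
that $\Fr$ is finite. The only result from the literature used in
Section~\ref{s.minimal}, beyond basic commutative algebra, is Kunz's theorem
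\cite{Kun69} that the Frobenius of a regular scheme is flat. Thus $\Fr^*$ is exact
and $E=\Fr_*\CO_X$ is locally free of finite rank. All sheaves and subsheaves are
quasi-coherent $\CO_X$--modules. For $L\subseteq M$ we view $\Fr^*L$ as a subsheaf
of $\Fr^*M$. For an ideal sheaf $I$, the ideal $I^{[q]}$ is generated by the $q$th
powers of the sections of $I$. Note that $I^{[q]}\subseteq I^2$.

\section{Minimal \texorpdfstring{$\gamma$}{Gamma}--sheaves}\label{s.minimal}

\subsection{Definitions}
The terminology is that of \cite{Bli08}.

\begin{defn}
A \emph{$\gamma$--sheaf} is a sheaf $M$ with a linear map
$\gamma\colon M\to\Fr^*M$. Morphisms are linear maps compatible with $\gamma$, and
a \emph{$\gamma$--subsheaf} is a subsheaf $L$ with $\gamma(L)\subseteq\Fr^*L$. Put
$\gamma^0=\operatorname{id}$ and $\gamma^{e+1}=\Fr^*(\gamma^e)\circ\gamma$.
\begin{enumerate}
\item $M$ is \emph{nilpotent} if $\gamma^e=0$ for some $e$.
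\item A morphism of coherent $\gamma$--sheaves is a \emph{nil-isomorphism} if its
kernel and cokernel are nilpotent.
\item A coherent $\gamma$--sheaf is \emph{minimal} if it has no nonzero nilpotent
$\gamma$--subsheaf and no nonzero nilpotent quotient.
\end{enumerate}
\end{defn}

Since $\Fr^*$ is exact, kernels, images and cokernels of morphisms are
$\gamma$--sheaves. Quotients of $\gamma$--sheaves are always meant in this sense.
Nilpotence passes to $\gamma$--subsheaves and quotients. It also passes to
extensions: if $\gamma^a(M)\subseteq\Fr^{a*}L$ and $\gamma^b(L)=0$, then
$\gamma^{a+b}=\Fr^{a*}(\gamma^b)\circ\gamma^a$ vanishes on $M$.

\subsection{Nilpotent quotients}
Let $N$ be a coherent $\gamma$--sheaf. The first lemma is the only place where
$F$--finiteness is used.

\begin{lem}\label{l.prime}
There is a smallest subsheaf $N'\subseteq N$ with $\gamma(N)\subseteq\Fr^*N'$.
\end{lem}
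\begin{proof}
The projection formula identifies $\Fr_*\Fr^*N$ with $E\otimes N$. As $E$ is
locally free of finite rank, $\Fr_*\gamma$ corresponds to a linear map
$c\colon E^\vee\otimes\Fr_*N\to N$. For a subsheaf $L$ with projection
$\pi\colon N\to N/L$ we have
\[
    \gamma(N)\subseteq\Fr^*L
    \iff (1\otimes\pi)\circ\Fr_*\gamma=0
    \iff \pi\circ c=0.
\]
So the image of $c$ is the required subsheaf.
\end{proof}

In particular $N'$ is a $\gamma$--subsheaf, and $N/N'$ has zero structural map.
This one quotient controls all the nilpotent ones.

\begin{lem}\label{l.square}
Let $I=\Ann(N/N')$. Then $I^2$ annihilates every nilpotent quotient of $N$.
\end{lem}
\begin{proof}
Let $Q$ be a quotient on which $\gamma^e=0$. We use induction on $e$, the case
$e=0$ being trivial. The quotient $Q/\ker\gamma\cong\gamma(Q)$ has
$\gamma^{e-1}=0$, so it is killed by $I^2$ and hence by $I^{[q]}$. Put
$W=(0:_QI)$. By flatness,
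\[
    \gamma(Q)\subseteq(0:_{\Fr^*Q}I^{[q]})=\Fr^*W.
\]
The preimage $L\subseteq N$ of $W$ therefore satisfies
$\gamma(N)\subseteq\Fr^*L$, and so $IN\subseteq N'\subseteq L$. This says that
$IQ\subseteq W$, that is, $I^2Q=0$.
\end{proof}

\subsection{Existence of minimal \texorpdfstring{$\gamma$}{Gamma}--sheaves}

\begin{thm}\label{t.main}
Let $M$ be a coherent $\gamma$--sheaf, and let $\CN$ be the set of
$\gamma$--subsheaves $N\subseteq M$ with $M/N$ nilpotent. Then $\CN$ has a smallest
member $\underline M$. It is the only member of $\CN$ without nonzero nilpotent
quotients.
\end{thm}
\begin{proof}
Let $K$ be the largest subsheaf contained in every member of $\CN$, that is, the
sum of all such subsheaves. Let $N\in\CN$ and $I=\Ann(N/N')$. Then $N'\in\CN$,
because nilpotence passes to extensions. For each $L\in\CN$ the image of $N$ in
$M/L$ is nilpotent, so $I^2N\subseteq L$ by Lemma~\ref{l.square}. Hence
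$I^2N\subseteq K$, and
\begin{equation}\label{e.supp}
    \Supp(N/K)\subseteq\Supp(N/N')\qquad\text{for all }N\in\CN.
\end{equation}

As $X$ is noetherian, there is a minimal set $Z$ among the supports of the sheaves
$N/K$ with $N\in\CN$. Suppose that $Z\neq\emptyset$, and let $\eta$ be a generic
point of $Z$. Among the $N\in\CN$ with $\Supp(N/K)=Z$, choose one for which the
finite length of $(N/K)_\eta$ is least. Then $N'/K$ also has support $Z$, by
minimality of $Z$, and it has smaller length at $\eta$, by \eqref{e.supp}. This is
a contradiction. So $Z=\emptyset$, which means that $K\in\CN$.

Finally, the nilpotent quotients of a member $N$ of $\CN$ are the $N/L$ with
$L\in\CN$ and $L\subseteq N$. They all vanish if and only if $N=K$.
\end{proof}

\begin{thm}\label{t.functor}
There is a functor $M\mapsto M_\mn$ from coherent to minimal $\gamma$--sheaves,
together with natural nil-isomorphisms $M\to\overline M\leftarrow M_\mn$. It fixes
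minimal $\gamma$--sheaves and takes nil-isomorphisms to isomorphisms. Thus each
nil-isomorphism class contains exactly one minimal $\gamma$--sheaf, up to
isomorphism.
\end{thm}
\begin{proof}
A sum of two nilpotent $\gamma$--subsheaves is nilpotent, so the coherent sheaf $M$
has a largest one, $M^\circ$. Since nilpotence passes to extensions,
$\overline M=M/M^\circ$ has no nonzero nilpotent $\gamma$--subsheaf. By
Theorem~\ref{t.main}, $M_\mn=\underline{(\overline M)}$ is minimal, and it equals
$M$ if $M$ is minimal.

A morphism $\phi\colon M\to N$ sends $M^\circ$ into $N^\circ$. It also sends
$\underline M$ into $\underline N$, because the image of $\underline M$ in
$N/\underline N$ is a nilpotent quotient of $\underline M$. So both steps of the
construction are functorial.

If $\phi$ is a nil-isomorphism, then $\phi^{-1}(N^\circ)$ is nilpotent, and
$\overline\phi\colon\overline M\to\overline N$ is injective with nilpotent
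cokernel. It follows that $\overline N/\overline\phi(M_\mn)$ is nilpotent. Hence
$\overline\phi(M_\mn)\supseteq N_\mn$, and $\phi_\mn$ is bijective.
\end{proof}

Write $\Gen M=\varinjlim\Fr^{e*}M$. This is a $\gamma$--sheaf whose structural map
is an isomorphism. A \emph{finitely generated unit $\CO_X[\Fr]$--module} is a
$\gamma$--sheaf $\CM$ isomorphic to $\Gen M$ for some coherent $M$. A \emph{root}
of $\CM$ is a coherent $\gamma$--subsheaf $L$ such that the increasing subsheaves
$L^{(e)}=(\gamma^e)^{-1}(\Fr^{e*}L)$ exhaust $\CM$. In that case
$\Gen L\cong\CM$. Roots exist, since the image of $M$ in $\Gen M$ is one.

\begin{cor}\label{c.root}
Every finitely generated unit $\CO_X[\Fr]$--module $\CM$ has a root contained in
all its roots. Moreover, $\Gen$ is an equivalence from minimal $\gamma$--sheaves to
finitely generated unit $\CO_X[\Fr]$--modules.
\end{cor}
\begin{proof}
We first observe that a coherent $\gamma$--subsheaf $W\subseteq\CM$ without nonzero
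nilpotent quotients lies in every root $L$. Indeed, $W\subseteq L^{(e)}$ for some
$e$, so the image of $W$ in $\CM/L$ is nilpotent, and hence zero.

Let $L$ be a root and choose $a$ with $\gamma^a(L)\subseteq\Fr^{a*}\underline L$.
Then $L^{(e)}\subseteq\underline L^{(e+a)}$ for all $e$, so $\underline L$ is a
root. By the observation it lies in every root. It is a minimal $\gamma$--sheaf,
since $\gamma$ is injective on it. In particular $\Gen$ is essentially surjective.

If $M$ is minimal, the nilpotent $\gamma$--subsheaf $\ker\gamma$ vanishes. By
flatness $M$ then embeds in $\Gen M$ as a root. For minimal $M$ and $N$, the
observation shows that a morphism $g\colon\Gen M\to\Gen N$ sends $M$ into $N$. On
$M^{(e)}$ we have $g=(\gamma^e)^{-1}\circ\Fr^{e*}(g|_M)\circ\gamma^e$, so
$g=\Gen(g|_M)$. Thus restriction is inverse to $\Gen$ on morphisms.
\end{proof}

\section{Applications and examples}\label{s.final}

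\subsection{Computing the smallest subsheaf}
Put $M_0=M$ and $M_{i+1}=M_i'$. The stabilization of this chain, which is what the
earlier proofs establish first, now comes as a consequence.

\begin{prop}
If $M$ is a coherent $\gamma$--sheaf and $\gamma^e$ vanishes on $M/\underline M$,
then $M_i=\underline M$ for all $i\geq e$.
\end{prop}
\begin{proof}
Let $L_j$ be the kernel of the map $M\to\Fr^{j*}(M/\underline M)$ induced by
$\gamma^j$. Then $L_0=\underline M$ and $L_e=M$, and
$\gamma(L_{j+1})\subseteq\Fr^*L_j$ by exactness of $\Fr^*$. By induction and
Lemma~\ref{l.prime} we get $M_i\subseteq L_{e-i}$ for $i\leq e$, so
$M_e\subseteq\underline M$. Conversely, every $M_i$ lies in $\CN$ and so contains
$\underline M$.
\end{proof}

\begin{ex}
Let $M=R=\mathbb F_q[t]$, and let $\gamma$ be multiplication by $t^{2q-1}$ under
the identification $\Fr^*R=R$. Then $M_1=(t)$ and $M_2=M_3=(t^2)$. Hence
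$\Ann(M/M')=(t)$ and $M/\underline M=R/(t^2)$. The square in
Lemma~\ref{l.square} is therefore needed for every $q$.
\end{ex}

\subsection{Cartier modules}
For a direct comparison with steps (a)--(d) of the introduction, here is Gabber's
lemma by the present method. In this subsection $X$ is any noetherian
$\mathbb F_q$--scheme.

\begin{prop}[Gabber]
Let $M$ be a coherent sheaf with a linear map $C\colon\Fr_*M\to M$. Then the
iterated images $C^e(M)$ stabilize.
\end{prop}
\begin{proof}
Let $\CN$ be the set of these images, and let $K$ be the largest subsheaf contained
in all of them. For $N\in\CN$ put $N'=C(N)$ and $I=\Ann(N/N')$. Then
\[
    I^2N\subseteq I\,C(N)=C(I^{[q]}N)\subseteq C(I^2N).
\]
Iterating gives $I^2N\subseteq K$, so \eqref{e.supp} holds. The second paragraph
of the proof of Theorem~\ref{t.main} applies unchanged and shows that $K\in\CN$.
\end{proof}

The displayed inclusions are Gabber's step (c), read for ideal sheaves on $X$
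rather than for elements of a local ring.

\subsection{Rings that are not \texorpdfstring{$F$}{F}--finite}
A regular ring is \emph{Frobenius intersection flat} if Frobenius pullback commutes
with arbitrary intersections of submodules of a finitely generated module. Every
regular ring essentially of finite type over an excellent regular local ring of
characteristic $p$ has this property \cite{DEST25}.

\begin{prop}
All results of Section~\ref{s.minimal} hold for $X=\Spec R$, where $R$ is a
Frobenius intersection flat regular $\mathbb F_q$--algebra, $F$--finite or not.
\end{prop}
\begin{proof}
Lemma~\ref{l.prime} holds with $N'$ the intersection of all submodules
$L\subseteq N$ such that $\gamma(N)\subseteq\Fr^*L$. The other proofs use only
this lemma, the flatness of $\Fr$, and the noetherian hypothesis.
\end{proof}

In particular, the same argument covers Lyubeznik's original case of a complete
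regular local ring with arbitrary residue field.

\end{document}
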